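\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tC}{\widetilde{\mathcal{C}}}
\newcommand{\hC}{\widehat{\mathcal{C}}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sX}{\mathscr{X}}
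\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\exn}{\mathsf{ex}_n\,}
\newcommand{\pbn}{\mathsf{pb}_n\,}
\newcommand{\stn}{\mathsf{st}_n\,}
\newcommand{\Mod}{\mathsf{Mod}\,}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hm}{H}
\DeclareMathOperator{\pdim}{pdim}

\begin{document}
\title{Maximal $n$-exact structures on arbitrary additive categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the $n$-exact structures on an additive category without assuming that any idempotents split.
For $n\geq 2$ the stable $n$-exact sequences always form an $n$-exact structure which contains all others, and the $n$-exact structures correspond to the Serre subcategories of an explicit abelian category.
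For $n=1$ the Serre subcategories have to satisfy one more condition, and a category of finite abelian groups shows that there can be several maximal exact structures.
This contradicts a theorem of Rump.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An $n$-exact structure in the sense of Jasso \cite{Jas16} is a class of complexes with $n+2$ terms which behave like the conflations of an exact category.
An additive category may carry many such structures, and one would like to know whether there is a largest one.
For $n=1$, Sieg and Wegner \cite{SW11} proved this for pre-abelian categories and Crivei \cite{Cri12} for weakly idempotent complete categories.
In both cases the largest structure consists of the stable short exact sequences of Richman and Walker \cite{RW77}.
Existence for all additive categories is asserted by Rump in \cite[Corollary 2]{Rum11}.
He later showed that the stable sequences need not form an exact structure \cite{Rum15}.

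For general $n$ the known results concern idempotent complete categories.
Extending work of Enomoto \cite{Eno18}, Klapproth \cite{Kla24} described the $n$-exact structures on such a category by subcategories of its functor category.
He deduced that there is a unique maximal one, which he obtained from two infinite iterations.
A second classification, under the same hypothesis, is due to Ebrahimi and Wei \cite{EW26}.

We remove the hypothesis and identify the maximal structure.
An $n$-exact sequence is called \emph{stable} if it can be pulled back and pushed out to $n$-exact sequences along all morphisms, see Definition~\ref{def:stable}.

\begin{introtheorem}[Theorem~\ref{thm:max}]\label{thm:A}
Let $n\geq2$. In every additive category the stable $n$-exact sequences form an $n$-exact structure, and this structure contains every other one.
\end{introtheorem}

This follows from a classification which holds for all $n\geq 1$.
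The \emph{defect} of an $n$-exact sequence $X_\bullet$ in $\cC$ is the cokernel of $\cC(-,X_1)\to\cC(-,X_0)$.
In Definition~\ref{def:st} we single out an abelian category $\stn\cC$ of such functors.

\begin{introtheorem}[Theorem~\ref{thm:class}]\label{thm:B}
For every additive category $\cC$, taking defects is an isomorphism of posets
\[
\{\,\text{$n$-exact structures on $\cC$}\,\}\xrightarrow{\ \sim\ }\{\,\text{realisable Serre subcategories of $\stn\cC$}\,\}.
\]
If $n\geq 2$, or if $\cC$ is weakly idempotent complete, then every Serre subcategory of $\stn\cC$ is realisable.
\end{introtheorem}

For $n=1$, realisability means that $\cC$ is closed in its idempotent completion under the extensions with the given defects.
If $n=1$ and $\cC$ is weakly idempotent complete, then Theorem~\ref{thm:B} follows from \cite{Cri12} and \cite{Eno21}.
Ogawa \cite{Oga26} gives a related classification of exact dg structures.

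The bound $n\geq 2$ in Theorem~\ref{thm:A} is sharp, even for the mere existence of a largest structure.

\begin{introtheorem}[Proposition~\ref{prop:36} and Theorem~\ref{thm:simplicial}]\label{thm:C}
Let $\cC$ be the additive category of those finite $\ZZ/36$-modules whose order is a power of $6$ and which are not isomorphic to $\ZZ/36$.
Then $\cC$ has exactly two maximal exact structures.
More generally, the face poset of every finite simplicial complex, with the empty face included, is the poset of exact structures on some additive category.
\end{introtheorem}

Thus the statement that every additive category has a unique maximal $n$-exact structure is true if and only if $n\geq2$.
Theorem~\ref{thm:C} contradicts \cite[Corollary 2]{Rum11}, which is quoted for instance in \cite{BHLR20,Kla24,EW26}.
We therefore prove the non-uniqueness directly from the basic properties of exact categories.
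Section~\ref{sec:one} can be read on its own up to and including Remark~\ref{rem:rump}.

The reason for the dichotomy is simple.
A sequence with prescribed end terms and defect can always be built in the idempotent completion of $\cC$.
If it has at least two middle terms, then adding contractible summands between them moves it back into $\cC$.
With a single middle term there is no room to do so.

\section{Conventions and notation}

\begin{setup}
Throughout, $n$ is a positive integer and $\cC$ is an arbitrary additive category.
\end{setup}

We work in a universe for which $\cC$ is small.
Subcategories are full and closed under isomorphisms, and complexes are indexed homologically.

\subsection{\texorpdfstring{$\cC$}{C}-Modules}

Let $\Mod\cC$ be the abelian category of additive functors from $\cC^{\op}$ to abelian groups.
We identify $\cC$ with the subcategory of representable modules.
The symbols $\Ker$, $\im$, $\Cok$, $\Ext$ and $\pdim$ refer to $\Mod\cC$.

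The finitely generated projective modules form the idempotent completion $\tC$ of $\cC$.
Those $P\in\tC$ with $P\oplus D\in\cC$ for some $D\in\cC$ form the weak idempotent completion $\hC$.
The category $\cC$ is weakly idempotent complete if and only if $\cC=\hC$.
We identify modules over $\cC$, $\hC$ and $\tC$ by restriction.
For $P\in\tC$ we write $P^*$ for the $\cC^{\op}$-module $\Hom(P,-)|_{\cC}$.
This defines a duality between finitely generated projective modules over $\cC$ and over $\cC^{\op}$.

Let $K(\cC)$ be the split Grothendieck group of $\tC$ modulo the classes of the objects of $\cC$.
Then
\begin{equation}\label{eq:K}
[P]=0\text{ in }K(\cC)\quad\Longleftrightarrow\quad P\in\hC .
\end{equation}
Indeed, $[P]=0$ means that $P\oplus Y\oplus Q\cong X\oplus Q$ for some $X,Y\in\cC$ and $Q\in\tC$, and after enlarging $Q$ we may assume $Q\in\cC$.

A module $F$ is \emph{of type FP} if it has a finite resolution $P_\bullet$ with terms in $\tC$.
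We then put $\chi(F)=\sum_i(-1)^i[P_i]\in K(\cC)$.
We use the following standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item An epimorphism from a finitely generated module to a finitely presented module has a finitely generated kernel.
\item If two terms of a short exact sequence are of type FP, then so is the third. The class $\chi(F)$ is well defined and additive on such sequences.
\item Let $F$ be of type FP with $\pdim F\leq n+1$. Every exact sequence $P_m\to\dots\to P_0\to F\to0$ with $m\leq n$ and $P_i\in\tC$ extends to a resolution of length at most $n+1$ with terms in $\tC$.
\end{enumerate}

The next lemma is the familiar argument behind finiteness obstructions in $K_0$, compare \cite{Tho97}.
What matters for us is the range of degrees.

\begin{lemma}\label{lem:stab}
Let $P_\bullet$ be a bounded complex in $\tC$ with $\sum_i(-1)^i[P_i]=0$ in $K(\cC)$.
Suppose that $a<b$ and that $P_i\in\cC$ whenever $i<a$ or $i>b$.
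Then there is a contractible complex $D_\bullet$ in $\tC$, concentrated in degrees $b,\dots,a$, such that $P_\bullet\oplus D_\bullet$ has all its terms in $\cC$.
\end{lemma}

\begin{proof}
For $i=a,\dots,b-1$ in turn, choose $Q\in\tC$ whose sum with the current term of degree $i$ lies in $\cC$, and add the complex $\id\colon Q\to Q$ in degrees $i+1$ and $i$.
Afterwards all terms lie in $\cC$, except possibly the term $P$ of degree $b$.
The alternating sum of the classes is unchanged, so $[P]=0$.
By \eqref{eq:K} there is $D\in\cC$ with $P\oplus D\in\cC$.
Now add $\id\colon D\to D$ in degrees $b$ and $b-1$.
\end{proof}

\subsection{\texorpdfstring{$n$}{n}-Exact categories}

Consider a complex
\[
X_\bullet\colon\qquad X_{n+1}\xrightarrow{d^X_{n+1}}X_n\xrightarrow{d^X_n}\cdots\xrightarrow{d^X_2}X_1\xrightarrow{d^X_1}X_0
\]
in $\cC$.
Its \emph{defect} is the module $\delta X=\Cok d_1^X$, and a chain map $f$ induces a morphism $\delta f$ of defects.
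The complex is \emph{left $n$-exact} if it is a projective resolution of $\delta X$.
It is \emph{$n$-exact} if moreover the dual complex $X_\bullet^*$ is left $n$-exact in $\cC^{\op}$.
The latter condition amounts to
\begin{equation}\label{eq:grade}
\Ext^i(F,Y)=0\qquad\text{for all $0\leq i\leq n$ and all $Y\in\cC$},
\end{equation}
where $F=\delta X$.

Write $X_{\leq n}$ for the subcomplex $X_n\to\dots\to X_0$.
An \emph{$n$-pullback} of $X_{\leq n}$ along $c\colon Y_0\to X_0$ is a chain map $f$ from a complex $Y_n\to\dots\to Y_0$ in $\cC$ to $X_{\leq n}$, with $f_0=c$, whose mapping cone
\[
Y_n\to Y_{n-1}\oplus X_n\to\dots\to Y_0\oplus X_1\to X_0
\]
is left $n$-exact.
The dual notion is that of an \emph{$n$-pushout}.
A morphism $f$ of $n$-exact sequences is a \emph{weak isomorphism} if $f_k$ and $f_{k+1}$ are invertible for some $0\leq k\leq n$, or if $f_0$ and $f_{n+1}$ are invertible.

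\begin{definition}[{\cite[Definition 4.2]{Jas16}}]
Let $\sX$ be a class of $n$-exact sequences.
The morphisms $d^X_{n+1}$ and $d_1^X$ with $X_\bullet\in\sX$ are called \emph{inflations} and \emph{deflations}, respectively.
The class $\sX$ is an \emph{$n$-exact structure} if it is closed under weak isomorphisms, in both directions, and satisfies the following axioms and their duals (E1) and (E2).
\begin{enumerate}[leftmargin=4em]
\item[(E0)] The zero complex belongs to $\sX$.
\item[(E1$^{\op}$)] Composites of deflations are deflations.
\item[(E2$^{\op}$)] For $X_\bullet\in\sX$ and $c\colon Y_0\to X_0$ there is an $n$-pullback of $X_{\leq n}$ along $c$ in which $d_1^Y$ is a deflation.
\end{enumerate}
\end{definition}

For $n=1$ these are the exact structures of Quillen.
As in \cite{Kla24}, we let $\exn\cC\subseteq\Mod\cC$ be the subcategory of defects of $n$-exact sequences in $\cC$.

\begin{lemma}\label{lem:ex}
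A module $F$ lies in $\exn\cC$ if and only if it is of type FP, satisfies \eqref{eq:grade}, and has $\pdim F\leq n+1$ and $\chi(F)=0$.
\end{lemma}

\begin{proof}
The conditions are clearly necessary.
For the converse use (F3), and then Lemma~\ref{lem:stab} with $a=0$ and $b=n+1$.
\end{proof}

For $F\in\exn\cC$ we put $\Tr F=\Ext^{n+1}(F,-)|_{\cC}$.
If $X_\bullet$ is $n$-exact, then $X_\bullet^*$ is an $n$-exact sequence in $\cC^{\op}$ with defect $\Tr\delta X$.
Morphisms of defects correspond to homotopy classes of chain maps.
Hence $\Tr$ is a duality between $\exn\cC$ and $\exn\cC^{\op}$ with $\Tr\Tr\cong\mathrm{Id}$, compare \cite[Section 3.2]{Kla24}.

\begin{lemma}\label{lem:ses}
Let $0\to F'\to F\to F''\to0$ be exact in $\Mod\cC$.
\begin{enumerate}
\item If $F',F''\in\exn\cC$, then $F\in\exn\cC$.
\item If $F',F\in\exn\cC$ and $\pdim F''\leq n+1$, then $F''\in\exn\cC$.
\item If all three terms lie in $\exn\cC$, then $0\to\Tr F''\to\Tr F\to\Tr F'\to0$ is exact.
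\end{enumerate}
\end{lemma}

\begin{proof}
Combine Lemma~\ref{lem:ex} and (F2) with the long exact $\Ext$-sequence.
For (b) note that $\Ext^i(F'',Y)$ sits between $\Ext^{i-1}(F',Y)$ and $\Ext^i(F,Y)$.
For (c) note that $\Ext^n(F',Y)=0=\Ext^{n+2}(F'',Y)$.
\end{proof}

From now on a \emph{resolution} of $F\in\exn\cC$ is a projective resolution $X_\bullet$ with terms in $\tC$, concentrated in degrees $n+1,\dots,0$, together with its augmentation.
By \eqref{eq:grade} it is $n$-exact in $\tC$.
It comes with two epimorphisms
\[
p_X\colon X_0\to F\qquad\text{and}\qquad q_X\colon X_{n+1}^*\to\Tr F,
\]
whose kernels are the images of $d_1^X$ and $(d^X_{n+1})^*$.
If a chain map $f\colon Y_\bullet\to X_\bullet$ of resolutions lifts $\alpha\colon G\to F$, then $p_Xf_0=\alpha p_Y$ and $q_Yf_{n+1}^*=\Tr(\alpha)q_X$.
The two outer components of a lift are subject to no other condition.

\begin{lemma}\label{lem:lift}
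Let $\alpha\colon G\to F$ be a morphism in $\exn\cC$, and let $Y_\bullet$ and $X_\bullet$ be resolutions of $G$ and $F$.
Suppose that $c\colon Y_0\to X_0$ and $a\colon Y_{n+1}\to X_{n+1}$ satisfy $p_Xc=\alpha p_Y$ and $q_Ya^*=\Tr(\alpha)q_X$.
Then $\alpha$ has a lift $f\colon Y_\bullet\to X_\bullet$ with $f_0=c$ and $f_{n+1}=a$.
\end{lemma}

\begin{proof}
Choose a lift $f$ with $f_0=c$.
Since $q_Y(a-f_{n+1})^*=0$, there is $h\colon Y_n\to X_{n+1}$ with $a-f_{n+1}=hd^Y_{n+1}$.
Replace $f_{n+1}$ by $a$ and $f_n$ by $f_n+d^X_{n+1}h$.
This is again a chain map, and $f_0$ is unchanged because $n\geq1$.
\end{proof}

\section{Main results}

\subsection{Stable \texorpdfstring{$n$}{n}-exact sequences and their defects}

\begin{definition}\label{def:stable}
Let $X_\bullet$ be an $n$-exact sequence in $\cC$.
A \emph{base change} of $X_\bullet$ along $c\colon Y_0\to X_0$ is a morphism $f\colon Y_\bullet\to X_\bullet$ of $n$-exact sequences in $\cC$ such that $f_0=c$, $f_{n+1}=\id$, and $f_{\leq n}$ is an $n$-pullback.
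A \emph{cobase change} is defined dually.
We call $X_\bullet$ \emph{stable} if it has a base change along every morphism ending at $X_0$ and a cobase change along every morphism starting at $X_{n+1}$.
\end{definition}

For $n=1$ this is the usual notion of a stable short exact sequence.
The following lemma is a variant of the dual of \cite[Proposition 4.8]{Jas16}.

\begin{lemma}\label{lem:pb}
Let $X_\bullet$ be an $n$-exact sequence with defect $F$, let $c\colon Y_0\to X_0$ be a morphism in $\cC$, and put $G=\im(p_Xc)\subseteq F$.
\begin{enumerate}
\item Every $n$-pullback of $X_{\leq n}$ along $c$ extends to a chain map $f\colon Y_\bullet\to X_\bullet$ with $Y_{n+1}=X_{n+1}$ and $f_{n+1}=\id$.
\item Let $f\colon Y_\bullet\to X_\bullet$ be any chain map in $\cC$ with $f_0=c$ and $f_{n+1}=\id$, where $Y_\bullet$ is concentrated in degrees $n+1,\dots,0$.
Then $f_{\leq n}$ is an $n$-pullback if and only if $Y_\bullet$ is left $n$-exact and $\delta f$ is a monomorphism.
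In this case $\delta f$ identifies $\delta Y$ with $G$, and $\pdim F/G\leq n+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The morphism $X_{n+1}\to Y_{n-1}\oplus X_n$ with components $0$ and $d^X_{n+1}$ is a cycle of degree $n$ in the mapping cone, hence a boundary.
So there is $d^Y_{n+1}\colon X_{n+1}\to Y_n$ with $d^Y_nd^Y_{n+1}=0$ and $f_nd^Y_{n+1}=d^X_{n+1}$.

(b) The cone $C_\bullet$ of $f_{\leq n}$ is a subcomplex of the cone of $f$.
The quotient is contractible because $f_{n+1}=\id$, so the two cones have the same homology.
The long exact homology sequence of $f$ now gives
\[
\Hm_0C_\bullet\cong F/G,\qquad \Hm_1C_\bullet\cong\Ker\delta f,\qquad \Hm_{i+1}C_\bullet\cong\Hm_iY_\bullet\quad(i\geq1).
\]
The equivalence follows.
If it applies, then $C_\bullet$ is a projective resolution of $F/G$ of length at most $n+1$.
\end{proof}

\begin{definition}\label{def:st}
Let $\pbn\cC$ consist of those $F\in\exn\cC$ for which $G$ and $F/G$ lie in $\exn\cC$ for every finitely generated submodule $G\subseteq F$.
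Put
\[
\stn\cC=\{\,F\in\pbn\cC \mid \Tr F\in\pbn\cC^{\op}\,\}.
\]
\end{definition}

For idempotent complete $\cC$, the category $\pbn\cC$ is $\mathsf{Pb}^{\cC}_n(\exn\cC)$ in the notation of \cite{Kla24}.

\begin{lemma}\label{lem:stable}
The defect of a stable $n$-exact sequence lies in $\stn\cC$.
\end{lemma}

\begin{proof}
Let $X_\bullet$ be stable and $F=\delta X$.
Every finitely generated submodule $G\subseteq F$ has the form $\im(p_Xc)$ for some morphism $c$ in $\cC$.
Applying Lemma~\ref{lem:pb}(b) to a base change along $c$ gives $G\in\exn\cC$ and $\pdim F/G\leq n+1$.
Hence $F/G\in\exn\cC$ by Lemma~\ref{lem:ses}(b).
Thus $F\in\pbn\cC$, and dually $\Tr F\in\pbn\cC^{\op}$.
\end{proof}

Part (a) of the next lemma is what makes an iteration unnecessary.
The argument for part (b) is taken from \cite[Section 3.3]{Kla24}.

\begin{lemma}\label{lem:pbclosed}
\leavevmode
\begin{enumerate}
\item If $F\in\pbn\cC$ and $G\subseteq F$ is finitely generated, then $G$ and $F/G$ lie in $\pbn\cC$.
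\item The subcategory $\pbn\cC$ is closed under extensions in $\Mod\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $H\subseteq G$ be finitely generated.
Then $H$, $G$, $F/H$ and $F/G$ lie in $\exn\cC$.
The exact sequence $0\to G/H\to F/H\to F/G\to0$ shows that $\pdim G/H\leq n+1$.
So $G/H\in\exn\cC$ by Lemma~\ref{lem:ses}(b), which proves $G\in\pbn\cC$.

A finitely generated submodule of $F/G$ has the form $L/G$ with $L\subseteq F$ finitely generated.
We have just seen that $L\in\pbn\cC$, so $L/G\in\exn\cC$.
Since also $F/L\in\exn\cC$, we obtain $F/G\in\pbn\cC$.

(b) Let $0\to F'\to F\to F''\to0$ be exact with $F',F''\in\pbn\cC$, and let $G\subseteq F$ be finitely generated.
The image $G''$ of $G$ in $F''$ lies in $\exn\cC$ and is therefore finitely presented.
By (F1), the module $G'=G\cap F'$ is finitely generated.
Now $G$ is an extension of $G''$ by $G'$, and $F/G$ is an extension of $F''/G''$ by $F'/G'$.
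Apply Lemma~\ref{lem:ses}(a).
\end{proof}

\begin{proposition}\label{prop:abelian}
The subcategory $\stn\cC\subseteq\Mod\cC$ is closed under kernels, cokernels and extensions.
Hence it is abelian.
The subobjects of $F\in\stn\cC$ are its finitely generated submodules, and $\Tr$ is an exact duality between $\stn\cC$ and $\stn\cC^{\op}$.
\end{proposition}

\begin{proof}
Let $F\in\stn\cC$ and let $G\subseteq F$ be finitely generated.
By Lemma~\ref{lem:pbclosed}(a), both $G$ and $F/G$ lie in $\pbn\cC$.
By Lemma~\ref{lem:ses}(c), $\Tr(F/G)$ is a finitely generated submodule of $\Tr F$ with quotient $\Tr G$.
Applying Lemma~\ref{lem:pbclosed}(a) to $\cC^{\op}$, we conclude that $G,F/G\in\stn\cC$.

It follows that the image and the cokernel of a morphism in $\stn\cC$ lie in $\stn\cC$.
The kernel is then finitely generated by (F1), so it lies in $\stn\cC$ as well.
Closure under extensions and exactness of $\Tr$ follow from Lemmas~\ref{lem:pbclosed}(b) and~\ref{lem:ses}(c).
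\end{proof}

\begin{lemma}\label{lem:weak}
Let $f\colon Y_\bullet\to X_\bullet$ be a weak isomorphism of $n$-exact sequences.
If $\delta X$ or $\delta Y$ lies in $\stn\cC$, then $\delta f$ is an isomorphism.
\end{lemma}

\begin{proof}
Suppose first that $f_k$ and $f_{k+1}$ are invertible for some $0\leq k\leq n$.
Then $f$ induces an isomorphism $\Cok d^Y_{k+1}\to\Cok d^X_{k+1}$.
Dimension shifting gives $\Tr\delta X\cong\Ext^{n+1-k}(\Cok d^X_{k+1},-)|_\cC$, naturally in $X_\bullet$.
Hence $\Tr\delta f$ is invertible, and so is $\delta f$.

Now let $f_0$ and $f_{n+1}$ be invertible.
Then both $\delta f$ and $\Tr\delta f$ are epimorphisms.
Replacing $f$ by $f^*$ if necessary, we may assume that $\delta Y\in\stn\cC$.
The kernel $L$ of $\delta f$ is finitely generated by (F1), so $L\in\exn\cC$.
By Lemma~\ref{lem:ses}(c) we have $\Tr L\cong\Cok(\Tr\delta f)=0$.
Thus $L=0$.
\end{proof}

\subsection{The axioms of \texorpdfstring{$n$}{n}-exact categories in terms of defects}

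We first decide which end terms a resolution in $\cC$ can have.

\begin{definition}
A \emph{frame} of $F\in\exn\cC$ is a pair of epimorphisms $p\colon C\to F$ and $q\colon A^*\to\Tr F$ with $A,C\in\cC$.
A \emph{realisation} of the frame is a resolution $X_\bullet$ of $F$ with $X_{n+1}=A$, $X_0=C$, $p_X=p$ and $q_X=q$.
A subcategory of $\exn\cC$ is \emph{realisable} if every frame of each of its objects has a realisation with all terms in $\cC$.
\end{definition}

These notions are self-dual under $\Tr$.

\begin{proposition}\label{prop:real}
\leavevmode
\begin{enumerate}
\item Every frame has a realisation with terms in $\tC$.
\item If $n\geq2$, or if $\cC$ is weakly idempotent complete, then $\exn\cC$ is realisable.
\item Let $n=1$. A subcategory $\sS\subseteq\mathsf{ex}_1\,\cC$ is realisable if and only if $B\in\cC$ for every $1$-exact sequence $A\to B\to C$ in $\tC$ with $A,C\in\cC$ and defect in $\sS$.
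\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $(p,q)$ be a frame of $F$.
By (F3) there is a resolution $P_\bullet$ of $F$ with $P_0=C$ and $p_P=p$.
Choose $u\colon P_{n+1}\to A$ with $q_Pu^*=q$.
As $q$ is an epimorphism, so is the morphism $P_n^*\oplus A^*\to P_{n+1}^*$ with components $(d^P_{n+1})^*$ and $u^*$.
It splits, so its dual $P_{n+1}\to P_n\oplus A$ is a split monomorphism.
Hence the pushout $X_n$ of $d^P_{n+1}$ along $u$ lies in $\tC$.

The induced morphism $A\to X_n$ is a monomorphism with the same cokernel as $d^P_{n+1}$.
We thus obtain a resolution
\[
X_\bullet\colon\qquad A\to X_n\to P_{n-1}\to\dots\to P_0
\]
of $F$ with $p_X=p$.
It receives a chain map from $P_\bullet$ which lifts $\id_F$ and equals $u$ in degree $n+1$.
Therefore $q_X=q_Pu^*=q$.

(b) The realisation from (a) has its end terms in $\cC$, and $\sum_i(-1)^i[X_i]=\chi(F)=0$.
If $n\geq2$, apply Lemma~\ref{lem:stab} with $a=1$ and $b=n$.
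This does not affect the end terms, $p_X$ or $q_X$.
If $n=1$, then $[X_1]=0$, so $X_1\in\hC$ by \eqref{eq:K}.

(c) The sequences in the statement are exactly the realisations of frames of objects of $\sS$.
By Lemma~\ref{lem:lift}, two realisations of the same frame are connected by a chain map which is the identity on $A$ and on $C$.
It is invertible by the five lemma, applied to the exact sequences $0\to A\to B\to\Ker p\to0$.
Together with (a) this proves the claim.
\end{proof}

For a class $\sX$ of $n$-exact sequences, let $\delta\sX$ be the subcategory of modules isomorphic to the defect of a member of $\sX$.
For $\sS\subseteq\exn\cC$, let $\sX_\sS$ be the class of all $n$-exact sequences in $\cC$ with defect in $\sS$.

\begin{proposition}\label{prop:toSerre}
Let $\sX$ be an $n$-exact structure on $\cC$ and put $\sS=\delta\sX$.
Then every member of $\sX$ is stable, $\sS$ is a realisable Serre subcategory of $\stn\cC$, and $\sX=\sX_\sS$.
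\end{proposition}

\begin{proof}
\emph{Step 1. Every $X_\bullet\in\sX$ has a base change in $\sX$ along every $c\colon Y_0\to X_0$.}
Take an $n$-pullback as in (E2$^{\op}$) and extend it to $f\colon Y_\bullet\to X_\bullet$ by Lemma~\ref{lem:pb}(a).
Then $Y_\bullet$ is left $n$-exact by Lemma~\ref{lem:pb}(b), and $d_1^Y=d_1^Z$ for some $Z_\bullet\in\sX$.
In particular $\delta Y=\delta Z$ satisfies \eqref{eq:grade}, so $Y_\bullet$ is $n$-exact.
The identities in degrees $0$ and $1$ extend to a chain map $Z_\bullet\to Y_\bullet$.
This is a weak isomorphism, whence $Y_\bullet\in\sX$.

Step 1 and its dual show that the members of $\sX$ are stable.
So $\sS\subseteq\stn\cC$ by Lemma~\ref{lem:stable}.
By Step 1 and Lemma~\ref{lem:pb}(b), the subcategory $\sS$ is closed under subobjects.
Dually $\Tr\sS$ is closed under subobjects, so $\sS$ is closed under quotients in $\stn\cC$.

\emph{Step 2. Every frame $(p,q)$ of an object $F\in\sS$ has a realisation in $\sX$.}
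Let $X_\bullet\in\sX$ be a resolution of $F$, and choose $c\colon C\to X_0$ with $p_Xc=p$.
By Step 1 and Lemma~\ref{lem:pb}(b), base change along $c$ yields a resolution $Y_\bullet\in\sX$ of $F$ with $p_Y=p$.
Next choose $u\colon Y_{n+1}\to A$ with $q_Yu^*=q$, and let $g\colon Y_\bullet\to W_\bullet$ be a cobase change along $u$ with $W_\bullet\in\sX$.
By the dual of Lemma~\ref{lem:pb}(b), the morphism $\Tr\delta g$ is a monomorphism with image $\im q=\Tr F$.
So $\delta g$ is invertible, and we use it to identify $\delta W$ with $F$.
As $g_0=\id$ and $g_{n+1}=u$, we obtain $p_W=p$ and $q_W=q$.
In particular, $\sS$ is realisable.

\emph{Step 3. We have $\sX=\sX_\sS$.}
Let $Z_\bullet\in\sX_\sS$, and let $W_\bullet\in\sX$ realise the frame $(p_Z,q_Z)$.
Lemma~\ref{lem:lift} gives a chain map $W_\bullet\to Z_\bullet$ which is the identity on both end terms.
This is a weak isomorphism, so $Z_\bullet\in\sX$.
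The other inclusion is trivial.

\emph{Step 4. The subcategory $\sS$ is closed under extensions.}
Let $0\to F'\to F\to F''\to0$ be exact with $F',F''\in\sS$, and choose an epimorphism $p\colon C\to F$ with $C\in\cC$.
The composite $C\to F''$ is part of a frame.
By Step 2 there is therefore a deflation $b\colon B\to C$ with $\im b=p^{-1}(F')$.
Then $pb$ maps $B$ onto $F'$, so there is likewise a deflation $a\colon A\to B$ with $\im a=\Ker(pb)$.
We have $\im(ba)=\im b\cap\Ker p=\Ker p$.
Since $ba$ is a deflation by (E1$^{\op}$), it follows that $F\cong\Cok(ba)\in\sS$.

Finally, $0\in\sS$ by (E0).
\end{proof}

\begin{proposition}\label{prop:fromSerre}
If $\sS$ is a realisable Serre subcategory of $\stn\cC$, then $\sX_\sS$ is an $n$-exact structure on $\cC$.
\end{proposition}

\begin{proof}
Axiom (E0) is clear, and Lemma~\ref{lem:weak} gives closure under weak isomorphisms.
Since $\Tr\sS$ is a realisable Serre subcategory of $\stn\cC^{\op}$, it remains to check (E2$^{\op}$) and (E1$^{\op}$).

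For (E2$^{\op}$), let $X_\bullet\in\sX_\sS$ have defect $F$ and let $c\colon C\to X_0$ be a morphism in $\cC$.
Factor $p_Xc$ as an epimorphism $p\colon C\to G$ followed by an inclusion $\iota\colon G\to F$.
By Proposition~\ref{prop:abelian} we have $G\in\sS$, and $\Tr\iota$ is an epimorphism.
Thus $(p,\Tr(\iota)q_X)$ is a frame of $G$.
Let $Y_\bullet$ be a realisation in $\cC$.
By Lemma~\ref{lem:lift}, the morphism $\iota$ has a lift $f\colon Y_\bullet\to X_\bullet$ with $f_0=c$ and $f_{n+1}=\id$.
Then $f_{\leq n}$ is an $n$-pullback by Lemma~\ref{lem:pb}(b), and $d_1^Y$ is a deflation because $Y_\bullet\in\sX_\sS$.

For (E1$^{\op}$), let $a\colon A\to B$ and $b\colon B\to C$ be deflations.
There is an exact sequence of modules
\[
\Ker b\to\Cok a\to\Cok(ba)\to\Cok b\to0
\]
in which $\Ker b$ is finitely generated.
So $\Cok(ba)$ is an extension of $\Cok b$ by a quotient of $\Cok a$ in $\stn\cC$, and hence lies in $\sS$.
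It now suffices to find a resolution of $\Cok(ba)$ with terms in $\cC$ and with $d_1=ba$.
If $n\geq2$, use (F3) and then Lemma~\ref{lem:stab} in degrees $n+1,\dots,2$.
If $n=1$, then the pullback of $a$ along the kernel of $b$ exists in $\cC$ by (E2$^{\op}$), and it is a kernel of $ba$.
\end{proof}

\begin{theorem}\label{thm:class}
For every additive category $\cC$, the maps $\sX\mapsto\delta\sX$ and $\sS\mapsto\sX_\sS$ are mutually inverse, inclusion preserving bijections between the $n$-exact structures on $\cC$ and the realisable Serre subcategories of $\stn\cC$.
If $n\geq2$, or if $\cC$ is weakly idempotent complete, then all Serre subcategories of $\stn\cC$ are realisable.
\end{theorem}

\begin{proof}
We have $\delta\sX_\sS=\sS$ by the definition of $\exn\cC$.
Everything else is contained in Propositions~\ref{prop:toSerre}, \ref{prop:fromSerre} and~\ref{prop:real}(b).
\end{proof}

\subsection{Existence of maximal \texorpdfstring{$n$}{n}-exact structures}

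\begin{theorem}\label{thm:max}
Suppose that $n\geq2$ or that $\cC$ is weakly idempotent complete.
An $n$-exact sequence is stable if and only if its defect lies in $\stn\cC$.
The stable $n$-exact sequences form an $n$-exact structure on $\cC$ which contains every other one.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:class}, the sequences with defect in $\stn\cC$ form the largest $n$-exact structure.
They are stable by Proposition~\ref{prop:toSerre}.
Every stable sequence is among them by Lemma~\ref{lem:stable}.
\end{proof}

\begin{remark}
For idempotent complete $\cC$, the maximal structure is obtained in \cite[Section 3.3]{Kla24} by applying the operator $\mathsf{Pb}^\cC_n$ infinitely often to $\exn\cC$, and then its dual $\mathsf{Po}^\cC_n$ infinitely often.
Theorem~\ref{thm:max} shows that the outcome is simply $\mathsf{Pb}^\cC_n(\exn\cC)\cap\mathsf{Po}^\cC_n(\exn\cC)$.
\end{remark}

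Both halves of the definition of $\stn\cC$ are needed, for every $n$.

\begin{example}
Consider the quiver with arrows $X_{n+1}\to X_n\to\dots\to X_0$ and one further arrow $X_{n+1}\to Z$.
Let $\cC$ be the additive hull of its path category over a field, modulo the paths of length two.
Evaluating at the vertices shows that $X_\bullet$ is $n$-exact with simple defect $F$, so $F\in\pbn\cC$.
But $\Tr F$ contains the non-zero projective module $Z^*$, which violates \eqref{eq:grade}.
Hence $F\notin\stn\cC$.
\end{example}

Klapproth, Msapato and Shah \cite{KMS24} showed that every $n$-exact structure on $\cC$ extends to $\hC$ and to $\tC$.
We can now say which structures on the completions arise from $\cC$.

\begin{corollary}
We have $\stn\cC=\stn\hC$, and this category consists of those $F\in\stn\tC$ for which $\chi(G)=0$ in $K(\cC)$ for all subobjects $G\subseteq F$.
If $n\geq2$, then restriction to $\cC$ gives bijections from each of the following sets to the set of $n$-exact structures on $\cC$:
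\begin{enumerate}
\item all $n$-exact structures on $\hC$;
\item the $n$-exact structures on $\tC$ all of whose members $X_\bullet$ satisfy $\sum_i(-1)^i[X_i]=0$ in $K(\cC)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Every object of $\stn\cC$ lies in $\stn\tC$ and satisfies the condition on subobjects.
Conversely, let $F\in\stn\tC$ satisfy it.
By (F2) and Lemma~\ref{lem:ex}, all subobjects and quotients of $F$ lie in $\exn\cC$.
Their transposes are the quotients and subobjects of $\Tr F$, and these therefore lie in $\exn\cC^{\op}$.
So $F\in\stn\cC$.
As $K(\hC)=K(\cC)$, we also obtain $\stn\hC=\stn\cC$.

In particular, the Serre subcategories of $\stn\cC$ are the Serre subcategories of $\stn\tC$ on which $\chi$ vanishes.
Now apply Theorem~\ref{thm:class} to $\cC$, $\hC$ and $\tC$.
\end{proof}

\begin{example}
Let $n\geq2$, let $R$ be a commutative noetherian ring, and let $\cC$ be the category of finitely generated free $R$-modules.
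Let $M$ be the set of maximal ideals $\fm$ such that $R_\fm$ is regular of dimension $n+1$ and $\chi(R/\fm)=0$ in $K(\cC)=K_0(R)/\ZZ[R]$.
We claim that $\stn\cC$ is the category of finite length modules supported in $M$.
Consequently, the $n$-exact structures on $\cC$ correspond to the subsets of $M$.

For $\fm\in M$, the simple module $R/\fm$ lies in $\exn\cC$ by Lemma~\ref{lem:ex} and is isomorphic to its transpose.
So it lies in $\stn\cC$.
Conversely, let $\fp$ be a prime in the support of some $F\in\stn\cC$.
Then $R/\fp$ is a subquotient of $F$ and hence lies in $\exn\cC$.
Localising, we see that $R_\fp$ has depth at least $n+1$ and that its residue field has projective dimension at most $n+1$.
Thus $R_\fp$ is regular of dimension $n+1$.
As all primes in the support have the same height, they are maximal, and so they belong to $M$.
\end{example}

\subsection{Non-uniqueness of maximal exact structures}\label{sec:one}

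In this subsection $n=1$.
Fix a non-empty finite set $V$ of primes with product $N$.
Let $\cA$ be the abelian category of finite $\ZZ/N^2$-modules, and put $T=\ZZ/N$.
Up to isomorphism, $T$ is the only object of order $N$, and the objects of order $N^2$ are
\[
B_\sigma=\bigoplus_{\ell\in\sigma}\ZZ/\ell^2\ \oplus\bigoplus_{\ell\in V\setminus\sigma}(\ZZ/\ell)^2\qquad(\sigma\subseteq V).
\]
We have $\Ext^1_\cA(T,T)\cong\bigoplus_{\ell\in V}\ZZ/\ell$.
An extension whose non-zero components are indexed by $\sigma$ has middle term $B_\sigma$.
We fix such an extension $\xi_\sigma\colon T\to B_\sigma\to T$ for each $\sigma$.

Let $\Delta$ be a simplicial complex on $V$, that is, a non-empty set of subsets of $V$ which is closed under taking subsets.
Let $\cC_\Delta\subseteq\cA$ consist of all modules whose order is a power of $N$, except for those isomorphic to some $B_\sigma$ with $\sigma\notin\Delta$.
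This subcategory contains $0$, and it is closed under direct sums because $T\oplus T\cong B_\emptyset$.
So it is additive.

Every object of $\cA$ is a direct summand of an object of order $N^m$ with $m\geq3$, hence of an object of $\cC_\Delta$.
Therefore $\cA$ is the idempotent completion of $\cC_\Delta$.
In particular, all kernels, cokernels, pullbacks and pushouts which exist in $\cC_\Delta$ keep their universal property in $\cA$.

For $\sigma\subseteq V$, let $\sE_\sigma$ be the class of short exact sequences in $\cA$ whose $\ell$-primary part splits for all $\ell\notin\sigma$.
This is an exact structure on $\cA$, being a product of abelian and split exact structures.
Let $\sE_\sigma^\Delta$ be the class of its members with all terms in $\cC_\Delta$.

\begin{lemma}\label{lem:face}
If $\sigma\in\Delta$, then $\sE^\Delta_\sigma$ is an exact structure on $\cC_\Delta$.
\end{lemma}

\begin{proof}
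By \cite[Lemma 10.20]{Bue10} it suffices to show that $\cC_\Delta$ is closed under extensions in $(\cA,\sE_\sigma)$.
Let $A\to B\to C$ be in $\sE_\sigma$, where $A$ and $C$ are non-zero objects of $\cC_\Delta$.
Then $B$ has order $N^m$ with $m\geq2$.
If $m\geq3$, there is nothing to prove.
If $m=2$, then $A\cong C\cong T$, so $B\cong B_\tau$ for some $\tau\subseteq\sigma$, and $\tau\in\Delta$.
\end{proof}

The category of Theorem~\ref{thm:C} is $\cC_\Delta$ for $V=\{2,3\}$ and $\Delta=\{\emptyset,\{2\},\{3\}\}$.

\begin{proposition}\label{prop:36}
For this $\Delta$, no exact structure on $\cC_\Delta$ contains both of the exact structures $\sE^\Delta_{\{2\}}$ and $\sE^\Delta_{\{3\}}$.
\end{proposition}

\begin{proof}
Suppose that $\sE$ contains both.
Then it contains the extensions
\begin{align*}
\xi_{\{2\}}&\colon\quad \ZZ/6\to\ZZ/4\oplus(\ZZ/3)^2\to\ZZ/6,\\
\xi_{\{3\}}&\colon\quad \ZZ/6\to(\ZZ/2)^2\oplus\ZZ/9\to\ZZ/6 .
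\end{align*}
The conflations of an exact category are closed under direct sums, pushouts and pullbacks \cite[Propositions 2.9 and 2.12]{Bue10}, and here all of these are computed in $\cA$.
Hence $\sE$ contains the Baer sum $\xi_{\{2\}}+\xi_{\{3\}}$.
This extension is non-split at both $2$ and $3$, so its middle term is $\ZZ/36$.
But $\ZZ/36$ is not an object of $\cC_\Delta$.
\end{proof}

\begin{remark}\label{rem:rump}
Proposition~\ref{prop:36} is a counterexample to \cite[Corollary 2]{Rum11}.
Exact dg structures on a category concentrated in degree zero are Quillen exact structures \cite[Example 4.6]{Che24}.
So the dg version of that result in \cite{Che23} also needs an extra hypothesis.
The results of \cite{SW11,Cri12,Kla24} are not affected.

The obstruction is already present for one-sided structures.
Pushing $\xi_{\{2\}}\oplus\xi_{\{3\}}$ out along the codiagonal of $T$ gives a sequence $T\to B\xrightarrow{b}T\oplus T$, and $B\in\cC_\Delta$ because $B$ has order $6^3$.
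The deflation of $\xi_{\{2\}}\oplus\xi_{\{3\}}$ factors through $b$.
It is the composite of a deflation of $\sE^\Delta_{\{2\}}$ and a deflation of $\sE^\Delta_{\{3\}}$.
Since $b$ has a kernel, it belongs to every class of morphisms which contains both kinds of deflations, is closed under composition, and satisfies Quillen's obscure axiom.
Yet $b$ has no pullback in $\cC_\Delta$ along the diagonal of $T$.
\end{remark}

Using Theorem~\ref{thm:class} we can list all exact structures on $\cC_\Delta$.

\begin{theorem}\label{thm:simplicial}
For every $V$ and $\Delta$ as above, the map $\sigma\mapsto\sE^\Delta_\sigma$ is an isomorphism from the poset $\Delta$ to the poset of exact structures on $\cC_\Delta$.
\end{theorem}

\begin{proof}
The map is well defined by Lemma~\ref{lem:face}, and it preserves inclusions.
It reflects them too, since for $\sigma,\tau\in\Delta$ we have $\xi_\sigma\in\sE^\Delta_\tau$ if and only if $\sigma\subseteq\tau$.

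For surjectivity, recall that the $1$-exact sequences in $\cC_\Delta$ are the short exact sequences in $\cA$ with terms in $\cC_\Delta$.
The defect of a short exact sequence in $\cA$ vanishes on the projective objects $\ZZ/\ell^2$.
The remaining indecomposable objects $\ZZ/\ell$ are pairwise orthogonal, and their endomorphism rings are fields.
So the defect is a finite direct sum of simple modules $S_\ell$, where $S_\ell$ is supported at $\ZZ/\ell$.
Moreover, $S_\ell$ occurs if and only if the $\ell$-primary part of the sequence does not split.

Let $\sX$ be an exact structure on $\cC_\Delta$.
By Theorem~\ref{thm:class}, the subcategory $\delta\sX$ is closed under finite direct sums and direct summands.
Hence it consists of the finite direct sums of the $S_\ell$ with $\ell$ in some subset $\sigma\subseteq V$, and $\sX=\sX_{\delta\sX}=\sE^\Delta_\sigma$.
Since $\delta\sX$ is realisable and contains the defect of $\xi_\sigma$, Proposition~\ref{prop:real}(c) gives $B_\sigma\in\cC_\Delta$.
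This means that $\sigma\in\Delta$.
\end{proof}

This completes the proof of Theorem~\ref{thm:C}.
Taking for $\Delta$ a set of $r$ isolated vertices gives a category with exactly $r$ maximal exact structures, for any $r\geq1$.

Conversely, suppose that $\mathsf{st}_1\,\cC$ is a length category with finitely many simple objects.
Then its Serre subcategories correspond to sets of simple objects, and realisability passes to subcategories.
So the exact structures on $\cC$ form the face poset of a finite simplicial complex, and Theorem~\ref{thm:simplicial} exhausts the possibilities in this case.

We end with a criterion for uniqueness when $n=1$.
Call a short exact sequence in $\cC$ \emph{admissible somewhere} if it belongs to some exact structure on $\cC$.

\begin{corollary}
Every exact structure on an additive category $\cC$ is contained in a maximal one.
There is only one maximal exact structure if and only if the sequences which are admissible somewhere are closed under direct sums.
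\end{corollary}

\begin{proof}
The union of a non-empty chain of realisable Serre subcategories is a realisable Serre subcategory.
So the first claim follows from Theorem~\ref{thm:class} and Zorn's lemma.
In particular, a unique maximal exact structure contains all others, and then the condition on direct sums holds.

Conversely, assume the condition, and let $\sS$ be the union of all realisable Serre subcategories of $\mathsf{st}_1\,\cC$.
It is realisable and closed under subobjects and quotients.
Given $F',F''\in\sS$, some realisable Serre subcategory contains $F'\oplus F''$.
It then contains $F'$, $F''$ and all their extensions.
Thus $\sS$ is the largest realisable Serre subcategory, and $\sX_\sS$ is the largest exact structure.
\end{proof}

\end{document}
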